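\documentclass[11pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\title{Height spectra and orbit counting in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count the distinct points of bounded height in the orbits of two endomorphisms of $\PP^N$, for $N\ge2$ and arbitrary degrees $d_\phi,d_\psi\ge2$. If the first map is Zariski general, then for a density-one set of second maps, the orbit of every algebraic point has on the order of $X^{s_0}$ points of logarithmic height at most $X$, where $d_\phi^{-s_0}+d_\psi^{-s_0}=1$. For multiplicatively independent degrees we obtain an asymptotic formula. The proof is unconditional. The height spectrum gives the count up to a small power of $X$, and an induction on the dimension of subvarieties removes this loss. For arbitrary polarized semigroups, the same induction gives a power lower bound for every orbit that avoids the Zariski closure of the finite orbits.
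\end{abstract}

\section{Introduction}

Let $\phi,\psi$ be endomorphisms of $\PP^N$ over $\Qb$, given by forms of degrees $d_\phi,d_\psi\ge2$. For $P\in\PP^N(\Qb)$, let $\mathcal O(P)$ be the set of images of $P$ under all finite compositions of these maps, including the empty one. We study
\[
N_P(X)=\#\{Q\in\mathcal O(P):h(Q)\le X\},
\]
where $h$ is the absolute logarithmic height. Define $0<s_0\le1$ by
\[
d_\phi^{-s_0}+d_\psi^{-s_0}=1.
\]
There are about $X^{s_0}$ words of degree at most $X$, and Bell--Hindes--Zhong~\cite{BHZ} proved that $N_P(X)\ll X^{s_0}$. To show that this is the true order of growth, one must show that different words do not lead to the same point too often.

Maps can be counted in any dimension. This is done in~\cite{BHZ} for free semigroups and by Hindes~\cite{HindesPC} for partially commutative ones. The sharp counts of distinct \emph{points} known to us concern the projective line. Building on Hindes~\cite{HindesMonoid}, the paper~\cite{BHZ} treats generic semigroups on $\PP^1$. Hindes~\cite{HindesHom} treats escaping orbits of polynomials with independent leading coefficients. Peng~\cite{Peng} introduced the completed height spectrum, the closure of the set of canonical heights $\widehat h_u(P)$ of all compositions $u$. On $\PP^1$, he deduced $N_P(X)\gg X^{s_0}$, with a logarithmic loss for independent degrees, from the hypothesis that the spectrum has positive $s_0$-dimensional measure.

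The dimension matters because a coincidence $\phi(x)=\psi(y)$ in an orbit is a rational point on a variety of dimension $N$. For $N=1$ one can appeal to Faltings's theorem. For $N\ge2$ the corresponding statements are open cases of the Bombieri--Lang conjecture. Our main result gives the sharp count without them.

We say that a property holds for \emph{almost every} $\psi$ of degree $d$ if, among the $(N+1)$-tuples of forms of degree $d$ with integer coefficients in $[-H,H]$, the proportion that define an endomorphism with this property tends to $1$ as $H\to\infty$.

\begin{maintheorem}\label{thm:1}
Let $N\ge2$ and $d_\phi,d_\psi\ge2$. There is a dense Zariski-open set $\mathcal U$ of endomorphisms of $\PP^N$ of degree $d_\phi$ with the following property. For every $\phi\in\mathcal U(\Qb)$, almost every $\psi$ of degree $d_\psi$ satisfies the following at every point $P\in\PP^N(\Qb)$.
\begin{enumerate}
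\item[\textup{(i)}] There are $c,C>0$ such that, for all sufficiently large $X$,
\[
cX^{s_0}\le N_P(X)\le CX^{s_0}.
\]
\item[\textup{(ii)}] If $d_\phi,d_\psi$ are multiplicatively independent, there is $c_P>0$ such that
\[
N_P(X)\sim c_PX^{s_0}\qquad(X\to\infty).
\]
\end{enumerate}
The constants may depend on $\phi,\psi,P$.
\end{maintheorem}

The excluded set of maps $\psi$ does not depend on $P$ or on its field of definition. Without any genericity assumption, the method still bounds the number of words that join two points.

\begin{maintheorem}\label{thm:2}
Let $V$ be an irreducible projective variety of positive dimension over $\Qb$, and let $\mathcal L$ be ample. Consider $r\ge2$ endomorphisms $\theta$ of $V$, each satisfying $\theta^*\mathcal L\cong\mathcal L^{\otimes d_\theta}$ with $d_\theta\ge2$. Let $E$ be the Zariski closure of the set of points with finite orbit under the semigroup they generate.
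\begin{enumerate}
\item[\textup{(i)}] The canonical heights $\widehat h_\theta$ of the generators agree on $E$. In particular, $E\ne V$ unless they are all equal.
\item[\textup{(ii)}] There are $c,C>0$ such that, for all $n\ge0$, all $P\in V(\Qb)$ and all $Q\in V(\Qb)\setminus E$,
\[
\#\{\text{words }u\text{ of length }n:u(P)=Q\}\le Ce^{-cn}r^n.
\]
\item[\textup{(iii)}] There is $\delta>0$ such that $N_P(X)\gg X^\delta$ for large $X$ whenever some point of $\mathcal O(P)$ has orbit disjoint from $E$. If $E$ is finite, this applies to every infinite orbit.
\end{enumerate}
\end{maintheorem}

Part~(i) follows from the work of Yuan--Zhang~\cite{YZ}. Parts~(ii) and~(iii) are a counterpart for orbits of the Tits alternatives of Bell--Huang--Peng--Tucker~\cite{BHPT} and Beaumont~\cite{Beaumont}, in which distinct canonical heights force exponential growth of the semigroup itself.

Both proofs rest on one observation. Suppose that a subvariety of very large height satisfies some equations coming from short words. By the arithmetic B\'ezout theorem, it cannot be a component of the set they define. Hence a subvariety of larger dimension satisfies the same equations, and we can argue by descending induction on dimension. This is in the spirit of the escape argument of Eskin--Mozes--Oh~\cite{EMO}.

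For Theorem~\ref{thm:1} the induction takes place in $\PP^N\times\PP^N$ and follows two trajectories at once. It succeeds only if the first trajectory nearly determines the second, and the height spectrum provides this. We take the stopping words and covering intervals from Peng~\cite{Peng}, and the underlying height ping-pong from~\cite{BHPT}. In the top dimension we must classify functional equations between words. Here we pass from the monodromy of words of length two to that of all words. K\"onig--Neftin--Rosenberg~\cite{KNR} prove results of this kind for polynomials.

Section~\ref{sec:criteria} bounds coincidences under three conditions on a pair, and Section~\ref{sec:pairs} verifies these conditions. Both theorems are proved in Section~\ref{sec:counting}. Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights and words}
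We work in the setting of Theorem~\ref{thm:2}, which includes pairs on $\PP^N$. Embed $V$ in some $\PP^M$ by a projectively normal power of $\mathcal L$, using the identity if $V=\PP^N$. Each generator is then given by forms of degree $d_\theta$ with no common zero on $V$. We fix these forms and denote the tuple by $\theta$ as well. For a point over a number field $K$,
\[
h(x)=\sum_{v\in M_K}w_v\log\|x\|_v,\qquad w_v=\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]},
\]
where $\|\cdot\|_v$ is the maximum norm and $|\cdot|_v$ extends a standard absolute value of $\mathbb Q$.

A \emph{word} is a formal composition $u=\theta_n\cdots\theta_1$, possibly empty. Its length is $|u|=n$ and its degree is $D_u=\prod d_{\theta_i}$. Its \emph{prefixes} are the words $\theta_j\cdots\theta_1$, $0\le j\le n$, so a prefix is applied first. Put $b=\max d_\theta$.

Call $B\ge1$ a \emph{height constant} if $|h(\theta x)-d_\theta h(x)|\le B(d_\theta-1)$ for all $\theta$ and $x$. Fix one. Telescoping gives
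\begin{equation}\label{eq:tel}
|h(ux)-D_uh(x)|\le B(D_u-1).
\end{equation}
It follows that the intervals
\[
I_u(x)=\left[\frac{h(ux)-2B}{D_u},\ \frac{h(ux)+2B}{D_u}\right]
\]
satisfy
\begin{equation}\label{eq:nest}
I_{wu}(x)=D_u^{-1}I_w(ux)\subseteq I_u(x).
\end{equation}
Along an infinite sequence of letters they shrink to Kawaguchi's sequence height~\cite{Kawaguchi}. These limits form the completed height spectrum of $x$.

\subsection{Stopping words}
For a pair $\phi,\psi$, write $s=s_0$ and $\wt(u)=D_u^{-s}$. The weight of a set of words is the sum of their weights. Since $\wt(\phi u)+\wt(\psi u)=\wt(u)$, the words of a given length have total weight $1$. A set in which no word is a prefix of another has weight at most $1$.

For $T>1$, let $\mathcal W_T$ be the set of words of degree at least $T$ whose proper prefixes have degree less than $T$. Then
\[
\wt(\mathcal W_T)=1,\qquad T\le D_u<bT\quad(u\in\mathcal W_T),\qquad \#\mathcal W_T\le(bT)^s.
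\]
The words of degree less than $T$ are the internal vertices of a binary tree with leaves $\mathcal W_T$. Hence
\begin{equation}\label{eq:words}
\Theta(T):=\#\{u:D_u\le T\}\ll T^s\qquad(T>0).
\end{equation}
For $T\ge1$ we have $\Theta(T)=1+\Theta(T/d_\phi)+\Theta(T/d_\psi)$. If the degrees are multiplicatively independent, the renewal theorem~\cite[XI.1]{Feller} therefore gives
\begin{equation}\label{eq:renewal}
\Theta(T)\sim c_\Theta T^s\qquad\text{with }c_\Theta>0;
\end{equation}
see also~\cite{BHZ}.

\subsection{Heights of subvarieties}
Subvarieties are closed, irreducible and defined over $\Qb$. Points are allowed. The \emph{essential minimum} $e(W)$ is the infimum of the real $y$ for which the points of height at most $y$ are Zariski dense in $W$. Words are finite maps, so \eqref{eq:tel} gives
\[
|e(uW)-D_ue(W)|\le B(D_u-1).
\]

\begin{definition}
A subvariety $W$ is \emph{high} if $e(W)\ge2B$, and \emph{low} otherwise.
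\end{definition}

If $W$ is high, then
\begin{equation}\label{eq:high}
e(uW)\ge B(D_u+1),
\end{equation}
so all its images are high.

We use Zhang's inequalities~\cite[Theorem~1.10]{Zhang} in the following form. Let $\overline{\mathcal M}$ be an ample line bundle with a semipositive adelic metric on a variety $W$ of dimension $k$. If its height function is nonnegative and has essential minimum $e$, then
\begin{equation}\label{eq:zhang}
0\le e\le\frac{\overline{\mathcal M}^{k+1}\cdot W}{\mathcal M^k\cdot W}\le(k+1)e.
\end{equation}

\begin{definition}
Let $T\ge1$. A closed subset of projective space has \emph{complexity at most $T$} if it is the common zero set of forms, any number of them, of degree at most $T$ and logarithmic height at most $T$.
\end{definition}

This property is preserved by arbitrary intersections. On $V\times V$ we use the Segre embedding, whose height is $h(z)+h(z')$.

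\begin{lemma}\label{lem:bezout}
Let $Z\subseteq\PP^M$ have complexity at most $T$.
\begin{enumerate}
\item[\textup{(i)}] Every irreducible component $W$ of $Z$ satisfies $e(W)\ll_M T^M$.
\item[\textup{(ii)}] The set $u^{-1}(Z)$ has complexity $O(TD_u)$. The sets $\{x:ux=u'x\}$ and $\{(z,z'):uz=u'z'\}$ have complexity $O(D_u+D_{u'})$. The constants depend only on $V$ and the generators.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h_{\rm FS}$ be the height of cycles for the Fubini--Study metric. It is additive, and nonnegative on effective cycles. If an equation $F$ of $Z$ does not vanish on a subvariety $Y$, the geometric and arithmetic B\'ezout inequalities~\cite{BGS} give
\[
\deg(Y\cdot F)\le T\deg Y,\qquad h_{\rm FS}(Y\cdot F)\le Th_{\rm FS}(Y)+O_M(T\deg Y).
\]
Start with $Y=\PP^M$. As long as $Y\supsetneq W$, such an $F$ exists, and we replace $Y$ by a component of $Y\cdot F$ containing $W$. We reach $W$ in at most $M$ steps, so $h_{\rm FS}(W)\ll_MT^M$. Now apply \eqref{eq:zhang}.

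(ii) Measure the coefficients of a form by the sum norm at archimedean places and the maximum norm at finite places. For a tuple, take the largest value. Then $\|F\circ u\|_v\le\|F\|_v\|u\|_v^{\deg F}$. By induction the tuple defining $u$ has height $O(D_u)$, and the first assertion follows. The other two sets are defined by the equations of $V$ or $V\times V$ and by $2\times2$ minors. On $V\times V$, multiply the minors by monomials to balance their bidegrees.
\end{proof}

\section{General criteria}\label{sec:criteria}

Let $\phi,\psi$ be endomorphisms of $\PP^N$ with a height constant $B$. We consider three conditions. They concern the growth of subvarieties, the spreading of the spectrum, and the decompositions of words.

\begin{itemize}
\item[$(\mathrm G_\ell)$] For every subvariety $W\ne\PP^N$, there is a word $w$ of length $\ell$ such that $wW$ is high.
\item[$(\mathrm S_\varepsilon)$] Uniformly in $x\in\PP^N(\Qb)$, $y\in\mathbb R$ and $T\ge1$,
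\[
\#\{u:D_u\le T,\ |h(ux)-y|\le2B\}\ll T^\varepsilon.
\]
\item[$(\mathrm D)$] Let $z$ be the generic point of $\PP^N$. For every word $u$, the only fields between $\Qb(uz)$ and $\Qb(z)$ are the fields $\Qb(\pi z)$, with $\pi$ a prefix of $u$. Moreover, if letters $\theta,\theta'$ and an automorphism $\alpha$ satisfy $\theta=\theta'\alpha$ or $\theta=\alpha\theta'$, then the letters are the same and $\alpha=\operatorname{id}$.
\end{itemize}

In this section implied constants may depend on the pair, on $B$ and on $\ell$. They never depend on points or subvarieties.

Under $(\mathrm G_\ell)$, every proper subvariety is made high by a block of $\ell$ letters, and this block has weight at least $b^{-\ell}$. Define $\kappa>0$ by $b^{-2\kappa\ell}=1-b^{-\ell}$. Then, for $W\ne\PP^N$,
\begin{equation}\label{eq:low}
\wt\{u:|u|=n,\ uW\text{ is low}\}\le(1-b^{-\ell})^{\lfloor n/\ell\rfloor}\ll b^{-2\kappa n}.
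\end{equation}

The next lemma is the simplest instance of the induction on dimension.

\begin{lemma}\label{lem:escape}
Assume $(\mathrm G_\ell)$. There is $c>0$ such that, for every closed $Z\ne\PP^N$ of complexity at most $T$ and every point $P$,
\[
\wt\{u:|u|=n,\ uP\in Z\}\ll Te^{-cn}.
\]
\end{lemma}
\begin{proof}
Let $a_k(n)$ be the supremum of $\wt\{u:|u|=n,\ uW\subseteq Z\}$ over subvarieties $W$ of dimension at least $k$. Then $a_N(n)=0$. We prove by descending induction that $a_k(n)\ll Te^{-c_kn}$ for some $c_k>0$ independent of $Z$.

Fix $0<\eta\le1/4$ with $b^{2\eta N}<2^{1/4}$. By taking $c_k\le\eta\log2$, we may assume that $n$ is large and $T\le2^{\eta n}$. Put $m=\lfloor\eta n\rfloor$, and let $\dim W=k<N$.

By \eqref{eq:low}, the words whose prefix of length $\lfloor n/2\rfloor$ leaves $W$ low have weight $O(b^{-\kappa n})$. For any other word, the prefix $\pi$ of length $n-m$ satisfies $e(\pi W)\ge2^{n/4}$, by \eqref{eq:high}. Fix such a $\pi$, and let $U$ be the set of words $\tau$ of length $m$ with $\tau\pi W\subseteq Z$. Let $W'$ be a component of $\bigcap_{\tau\in U}\tau^{-1}(Z)$ containing $\pi W$. Lemma~\ref{lem:bezout} gives
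\[
e(W')\ll(Tb^m)^N\le b^{2\eta Nn}=o(2^{n/4}).
\]
Thus $W'\ne\pi W$, so $\dim W'>k$ and $\wt(U)\le a_{k+1}(m)$. Consequently
\[
a_k(n)\le a_{k+1}(n)+a_{k+1}(m)+O(b^{-\kappa n}),
\]
which completes the induction.
\end{proof}

\begin{definition}
Let $W\subseteq\PP^N\times\PP^N$ be a subvariety. A pair of words $(t,t')$ \emph{merges} $W$ if $tz=t'z'$ for all $(z,z')\in W$. It is \emph{minimal} for $W$ if, in addition, no other pair consisting of a prefix of $t$ and a prefix of $t'$ merges $W$.
\end{definition}

\begin{lemma}\label{lem:top}
Assume $(\mathrm D)$. Distinct words define distinct maps, and a subvariety $W\subseteq\PP^N\times\PP^N$ of dimension at least $N$ has at most one minimal pair.
\end{lemma}
\begin{proof}
A birational map $\alpha$ with $\theta=\theta'\alpha$ or $\theta=\alpha\theta'$ is an automorphism, because its graph is finite and birational over both factors.

We claim that the subfield $\Qb(uz)$ of $\Qb(z)$ determines $u$. It equals $\Qb(z)$ only if $u$ is empty. Otherwise, the largest intermediate field different from $\Qb(z)$ is $\Qb(\theta_1z)$, where $\theta_1$ is the first letter. By $(\mathrm D)$, this field determines $\theta_1$. Replacing $z$ by $\theta_1z$ and repeating proves the claim, and hence the first assertion.

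Let $(t,t')$ be minimal for $W$. Both projections of $W$ are then finite, hence surjective. Let $(z,z')$ be the generic point of $W$, and put
\[
y=tz=t'z',\qquad F=\Qb(z)\cap\Qb(z')\subseteq\Qb(W).
\]
Suppose that $F\ne\Qb(y)$. Then both words are nonempty, say $t=\theta t_1$ and $t'=\theta't_1'$. By $(\mathrm D)$, the smallest subfield of $F$ that properly contains $\Qb(y)$ equals both $\Qb(t_1z)$ and $\Qb(t_1'z')$. Thus $t_1'z'=\alpha(t_1z)$ for a birational $\alpha$ with $\theta=\theta'\alpha$. Hence $\alpha=\operatorname{id}$ and $(t_1,t_1')$ merges $W$, contrary to minimality.

Therefore $\Qb(tz)=F=\Qb(t'z')$. Since $F$ depends only on $W$, the claim shows that $t$ and $t'$ are determined.
\end{proof}

The next proposition is the central estimate. Its proof turns the loss $T^\varepsilon$ in $(\mathrm S_\varepsilon)$ into a power saving. It is essential that the exponent does not depend on the coefficients of the maps.

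\begin{proposition}\label{prop:merge}
There is $\sigma>0$, depending only on $N,d_\phi,d_\psi,\ell$, with the following property. If $(\mathrm G_\ell)$, $(\mathrm S_{\sigma/2})$ and $(\mathrm D)$ hold, then every point of $\PP^N\times\PP^N$ has $O(T^{s-\sigma})$ minimal pairs $(t,t')$ with $D_t,D_{t'}\le T$.
\end{proposition}
\begin{proof}
Put
\[
M=(N+1)^2-1,\qquad \eta=\frac1{5M},\qquad \sigma_k=(\eta/2)^{N-k}\min\{s,\kappa\},\qquad \sigma=\sigma_0,\qquad\varepsilon=\frac\sigma2.
\]
Let $m_k(T)$ be the largest number of minimal pairs with $D_t,D_{t'}\le T$ for a subvariety of dimension at least $k$. We prove that $m_k(T)\ll T^{s-\sigma_k}$ by descending induction. Lemma~\ref{lem:top} gives $m_N(T)\le1$.

Let $\dim W=k<N$, and let $T$ be large. Fix a point $(z,z')\in W(\Qb)$, and let $Y\ne\PP^N$ be the first projection of $W$. A merging pair satisfies $h(tz)=h(t'z')$. By $(\mathrm S_\varepsilon)$, either word therefore leaves $O(T^\varepsilon)$ choices for the other. We divide the minimal pairs into three classes.

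\emph{Short pairs.} By \eqref{eq:words}, there are $O(T^{s-\eta s+\varepsilon})$ pairs with $\min\{D_t,D_{t'}\}<T^{1-\eta}$.

\emph{Low pairs.} Suppose that $t$ has a prefix $u\in\mathcal W_{\sqrt T}$ with $uY$ low. Such prefixes have length at least $\frac12\log_bT$, so their total weight is $O(T^{-\kappa})$ by \eqref{eq:low}. Each $u$ has $O(T^s\wt(u))$ extensions of degree at most $T$. This class therefore contains $O(T^{s-\kappa+\varepsilon})$ pairs.

\emph{The remaining pairs.} Write $t=\tau\pi$ and $t'=\tau'\pi'$ with $\pi,\pi'\in\mathcal W_{T^{1-\eta}}$. Then $D_\tau,D_{\tau'}\le T^\eta$, and \eqref{eq:high} gives
\begin{equation}\label{eq:big}
e(\pi Y)\gg T^{1/2-\eta}\ge T^{1/4}.
\end{equation}

We first count the pairs $(\pi,\pi')$ that occur. If $D_\tau\le D_{\tau'}$, then $tz=t'z'$ and \eqref{eq:tel} give
\[
\left|h(\pi'z')-\frac{D_\tau}{D_{\tau'}}h(\pi z)\right|\le2B.
\]
The ratio takes $O((\log T)^2)$ values. Given $\pi$ and this ratio, $(\mathrm S_\varepsilon)$ leaves $O(T^\varepsilon)$ choices of $\pi'$. The case $D_{\tau'}\le D_\tau$ is symmetric. Hence $O(T^{(1-\eta)s+2\varepsilon})$ pairs $(\pi,\pi')$ occur.

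Fix one of them, and let $U$ be the set of pairs $(\tau,\tau')$ that occur with it. Each is minimal for $W_1=(\pi\times\pi')(W)$. Let $W_2$ be a component containing $W_1$ of
\[
\{(x,x'):\tau x=\tau'x'\text{ for all }(\tau,\tau')\in U\}.
\]
Lemma~\ref{lem:bezout} gives $e(W_2)\ll T^{\eta M}=T^{1/5}$, whereas $e(W_1)\ge e(\pi Y)\gg T^{1/4}$ by \eqref{eq:big}. Thus $W_2\ne W_1$ and $\dim W_2>k$. Every pair in $U$ merges $W_2$. It is minimal for $W_2$, because any pair that merges $W_2$ also merges $W_1$. Therefore $\#U\le m_{k+1}(T^\eta)\ll T^{\eta(s-\sigma_{k+1})}$.

Adding the three classes gives
\[
m_k(T)\ll m_{k+1}(T)+T^{s-\eta s+\varepsilon}+T^{s-\kappa+\varepsilon}+T^{s-\eta\sigma_{k+1}+2\varepsilon}.
\]
Both $\eta s$ and $\kappa$ are at least $\eta\sigma_{k+1}=2\sigma_k$, and $2\varepsilon\le\sigma_k$. So the right side is $O(T^{s-\sigma_k})$.
\end{proof}

\section{Almost all pairs}\label{sec:pairs}

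Throughout this section $N\ge2$, $q=d_\phi$ and $d=d_\psi$.

\subsection{Decompositions of words}

The monodromy group of a word acts on the tree of successive preimages of a generic point. The first level of this tree is a fibre of the last letter. Every vertex other than a leaf has $q^N$ or $d^N$ children, and hence at least four.

\begin{lemma}\label{lem:blocks}
Suppose that the monodromy group of each word of length two is the full wreath product of symmetric groups. Then, for every word, each block of the monodromy action on the leaves is the set of leaves below one vertex.
\end{lemma}
\begin{proof}
For a finite group $G$, let $G^\circ$ be the subgroup generated by the elements of odd order. It is characteristic, $G/G^\circ$ is a $2$-group, and $G^\circ$ has no nontrivial quotient that is a $2$-group. A surjection $G\to G'$ maps $G^\circ$ onto $(G')^\circ$. Also $\mathfrak S_n^\circ=\mathfrak A_n$.

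Let $G$ be the group of a nonempty word, with $n$ vertices on the first level. For such a vertex $a$, let $G_a$ be the group that its stabilizer induces on the subtree below $a$. This is the monodromy group of the word with its last letter removed. We prove the following by induction on the length.
\begin{enumerate}
\item[(a)] $G$ contains $\prod_aG_a^\circ$, each factor acting only on its own subtree.
\item[(b)] $G^\circ$ is transitive on the leaves.
\item[(c)] A normal subgroup of $G^\circ$ that induces $\mathfrak A_n$ on the first level equals $G^\circ$.
\end{enumerate}
These are clear for length one. For a longer word, let $n'$ be the number of children of a first-level vertex, and let $J$ be the kernel of the action on the first level. By hypothesis, $J$ induces $\prod_a\mathfrak S_{n'}$ on the second level. So $J^\circ$ induces $\prod_a\mathfrak A_{n'}$. The image of $J^\circ$ in $G_a$ is a normal subgroup of $G_a^\circ$, and by (c) it equals $G_a^\circ$.

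By (c) again, every maximal normal subgroup of $G_a^\circ$ contains the kernel of $G_a^\circ\to\mathfrak A_{n'}$. Hence every simple quotient of a product of some of the $G_a^\circ$ factors through the corresponding product of alternating groups. Suppose that $J^\circ$ surjects onto such a product $\Pi$, and add one more factor $G_a^\circ$. If the image in $\Pi\times G_a^\circ$ were proper, Goursat's lemma would place it in a fibre product over a simple group. Its image in the product of alternating groups would then be proper, which is false. Thus $J^\circ=\prod_aG_a^\circ$. This proves (a), and (b) follows.

For (c), let $Q$ be such a normal subgroup, and fix $a$. Take $g\in Q$ inducing a $3$-cycle that moves $a$. Take $x\in J$ that is odd on the children of $a$ and even on the children of the other first-level vertices. Then $[g,x]\in J\cap G^\circ$, so
\[
y=[g,[g,x]]\in J\cap Q.
\]
This element is odd on the children of exactly two first-level vertices, namely $a$ and $g^2a$. The commutators of an odd permutation with the elements of $\mathfrak A_{n'}$ generate $\mathfrak A_{n'}$. Since $[y,G_a^\circ]\subseteq Q\cap G_a^\circ$, assertion (c) for $G_a$ gives $G_a^\circ\subseteq Q$. Hence $J^\circ\subseteq Q$. As $G^\circ=Q\,(J\cap G^\circ)$, the quotient $G^\circ/Q$ is a $2$-group, and so is trivial.

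Finally, consider a block. If it lies in one first-level subtree, apply induction. Otherwise each $G_a^\circ$ fixes one of its points, and so preserves it. By (b), the block contains every first-level subtree that it meets. Since $\mathfrak S_n$ is primitive, it contains all the leaves.
\end{proof}

\begin{proposition}\label{prop:D}
Condition $(\mathrm D)$ holds on a dense Zariski-open set of pairs $(\phi,\psi)$.
\end{proposition}
\begin{proof}
For a general endomorphism $\theta=[f_0:\dots:f_N]$, the curve $f_2=\dots=f_N=0$ is smooth and connected, and $[f_0:f_1]$ is a Lefschetz pencil on it. Put $n=d_\theta^N$. The monodromy group of $\theta$ contains a transitive group generated by transpositions, so it is $\mathfrak S_n$. Moreover, some fibre of $\theta$ has exactly $n-1$ points.

Let $\theta'\theta$ be a word of length two, and put $n'=d_{\theta'}^N$. Consider the condition that some critical point of $\theta$ lies in a fibre of $\theta'\theta$ with $nn'-1$ points. It is open, because the critical hypersurfaces form a flat family and the number of points in a fibre is lower semicontinuous.

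To see that the condition can hold, fix a reduced fibre $\{y_1,\dots,y_{n'}\}$ of $\theta'$. Let $\alpha$ be general among the automorphisms that send a given value of $\theta$ with $n-1$ preimages to $y_1$. The branch divisor of $\alpha\theta$ then avoids $y_2,\dots,y_{n'}$. Replace $\theta$ by $\alpha\theta$. This does not change the partition into fibres of either generator, so the condition now holds, even when $\theta'=\theta$.

The local monodromy at such a fibre of $\theta'\theta$ contains a transposition inside a fibre of $\theta$. Its conjugates generate $\mathfrak S_n^{n'}$. Thus Lemma~\ref{lem:blocks} applies to a general pair, and the Galois correspondence gives the first part of $(\mathrm D)$.

For a general pair, the two critical divisors differ and the two branch divisors differ. So the letters in the second part of $(\mathrm D)$ are the same. Then $\alpha=\operatorname{id}$, since $\theta$ is surjective and a cover with monodromy $\mathfrak S_n$, $n\ge3$, has no nontrivial deck transformation.
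\end{proof}

\subsection{Base points modulo primes}

For the rest of this section, fix any endomorphism $\phi$ of degree $q$ over a number field $K$. Let $\Res\psi$ be the resultant of the tuple $\psi$. It is an absolutely irreducible form of degree $\rho=(N+1)d^N$ in the coefficients. The \emph{base scheme} of a tuple is the scheme of its common zeros in $\PP^N$.

If $\psi$ has coefficients of size $H$, then $h(\psi x)-dh(x)$ is close to $\log H$ unless $x$ reduces to base points of $\psi$ at primes dividing the resultant. The next two lemmas limit how often this can happen along an orbit, first for subvarieties and then for points.

\begin{lemma}\label{lem:mult}
There are a finite nonempty set $I$ of positive integers and a nonzero form $\Gamma\in\mathbb Z[x_0,\dots,x_N]$ with the following property. Let $\mathbb F$ be the algebraic closure of a finite residue field of $K$, and let $a\in\PP^N(\mathbb F)$ satisfy $\Gamma(a)\ne0$. Then $\phi$ has good reduction at this place, and the fibres $\Xi_n=\phi^{-n}(a)$, $n\in I$, are reduced. Moreover,
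\begin{equation}\label{eq:mult}
\frac1{\#I}\sum_{n\in I}q^{-kn}\sum_{\xi\in\Xi_n}\mult_\xi Y\le\frac{\deg Y}{2\rho}
\end{equation}
for every effective cycle $Y$ on $\PP^N_{\mathbb F}$ of pure dimension $k<N$.
\end{lemma}
\begin{proof}
Choose an integer $\nu$ with $2\rho(2\nu)^{N-1}\le(\nu-1)^N$. First let $a$ be the generic point of $\PP^N_K$, and work over an algebraic closure of $K(a)$. Each $\Xi_n$ is then a single Galois orbit of $q^{Nn}$ points. In particular, these sets are disjoint.

For $j\le(\nu-1)^N$ we construct $n_1<\dots<n_j$ such that every irreducible curve $C$ satisfies
\begin{equation}\label{eq:nef}
\sum_{i\le j}q^{-n_i}\sum_{\xi\in\Xi_{n_i}}\mult_\xi C\le\nu\deg C.
\end{equation}
Suppose that this is done for some $j<(\nu-1)^N$, starting from $j=0$. Let $t$ be large and divisible. Vanishing to order $tq^{-n_i}$ on $\Xi_{n_i}$ for all $i\le j$ imposes at most $(j+o(1))t^N/N!$ linear conditions. So some nonzero form $\Phi$ over $K(a)$ of degree $(\nu-1)t$ satisfies them.

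Intersect $\{\Phi=0\}$ with the preimage under $\phi^n$ of a general line through $a$. By B\'ezout's theorem, $\Phi$ vanishes at no more than $q^{(N-1)n}\deg\Phi$ points of $\Xi_n$. For large $n$ this is not the whole Galois orbit, so $\Phi$ vanishes at no point of $\Xi_n$. Take such an $n$ as $n_{j+1}$.

If $\Phi$ vanishes on $C$, the new term in \eqref{eq:nef} is zero. Otherwise, intersecting $C$ with $\Phi$ bounds the old terms by $(\nu-1)\deg C$. Intersecting $C$ with the preimage of a general hyperplane through $a$ bounds the new term by $\deg C$. This completes the construction. Let $I$ be the resulting set of $(\nu-1)^N$ integers.

Blow up all the points of the $\Xi_n$, $n\in I$. Let $\mathcal H$ be the hyperplane class and $\mathcal E_n$ the exceptional divisor over $\Xi_n$. The class $\mu\mathcal H-\sum q^{-n}\mathcal E_n$ is nef for $\mu=\nu$ by \eqref{eq:nef}, and it is ample for large $\mu$. It is therefore ample for $\mu=2\nu$.

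Good reduction, the reducedness and disjointness of the $\Xi_n$, and this ampleness persist for $a$ in a dense open subscheme of $\PP^N_{\mathcal O_K}$. Choose $\Gamma$ to vanish on the complement, taking a norm to obtain integer coefficients. For $a$ as in the statement and $k\ge1$, intersect the $k$th power of the ample class with the strict transform of $Y$. This gives
\[
\sum_{n\in I}q^{-kn}\sum_{\xi\in\Xi_n}\mult_\xi Y\le(2\nu)^k\deg Y.
\]
For $k=0$ the same inequality follows from disjointness. The choice of $\nu$ gives \eqref{eq:mult}.
\end{proof}

A general tuple on the hypersurface $\Res=0$ has as its base scheme a single reduced point $a$, with $\Gamma(a)\ne0$. Indeed, this hypersurface is the image of the irreducible variety of pairs $(a,\psi)$ with $\psi(a)=0$. For each $a$, the system $d\mathcal H-\mathcal E$ on the blow-up of $a$ has no base points, so $N+1$ general members have no common zero. This system is ample, so the resulting map from the blow-up to $\PP^N$ is finite.

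Over an algebraically closed field, write $x\xrightarrow{\theta}y$ if the vector $\theta(x)$ is a scalar multiple, possibly zero, of $y$. A \emph{path} of length $j\ge1$ is a sequence
\[
x_0\xrightarrow{\theta_1}x_1\xrightarrow{\theta_2}\cdots\xrightarrow{\theta_j}x_j,\qquad\theta_i\in\{\phi,\psi\},\qquad\psi(x_j)=0.
\]
An \emph{$m$-fork} is a pair of paths of length at most $m$ with the same initial point and different first letters. Since $\PP^N$ is proper, the existence of an $m$-fork is a closed condition on $\psi$.

\begin{lemma}\label{lem:fork}
In characteristic zero, for each $m$, a general tuple $\psi$ with $\Res\psi=0$ has no $m$-fork.
\end{lemma}
\begin{proof}
It suffices to give one example over an extension of $K$. Embed $K$ in $\mathbb C$. Take $\psi_0$ over $\mathbb C$ whose base scheme is one reduced point, and take $\xi\in\PP^N(\mathbb C)$ not periodic for $\phi$. The sets
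\[
\Lambda=\bigcup_{n\ge0}\phi^{-n}(\xi),\qquad
\Lambda'=\{x:x\xrightarrow{\psi_0}y\text{ for some }y\in\Lambda\}
\]
are countable, and $\Lambda'$ contains the base point. Choose coordinates in which $\xi=[1:0:\dots:0]$ and the first coordinate does not vanish on $\Lambda'$. Over an algebraic closure of $\mathbb C((t))$, put
\[
g=\operatorname{diag}(t,1,\dots,1),\qquad\psi=\psi_0\circ g.
\]
Denote reduction to $\PP^N(\mathbb C)$ by a bar.

Suppose that $\psi(x)=0$, or that $x\xrightarrow{\psi}y$ with $\bar y\in\Lambda$. Then $\overline{gx}\in\Lambda'$, which forces $\bar x=\xi$. On the other hand, if $x\xrightarrow{\phi}y$ with $\bar y\in\Lambda$, then $\bar x\in\Lambda\setminus\{\xi\}$. Working backward along a path, we find that all its points reduce into $\Lambda$, and that its first letter is $\psi$ exactly when $\bar x_0=\xi$. So there is no fork.
\end{proof}

\begin{definition}
Fix $m\ge1$, $c_0>0$ and $p_0$. We always take $p_0$ so large that $\phi$ has integral coefficients and unit resultant above all primes $p>p_0$. An integer tuple $\psi$ with coefficients in $[-H,H]$ is \emph{admissible} if the following hold.
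\begin{enumerate}
\item[(a)] $|\Res\psi|\ge c_0H^\rho$, and $|\Res\psi|_p\ge c_0$ for $p\le p_0$.
\item[(b)] For every prime $p>p_0$ dividing $\Res\psi$, the base scheme of $\psi$ modulo $p$ is one reduced point $a_p$, with $\Gamma(a_p)\ne0$. Moreover, the reduced pair has no $m$-fork at any place above $p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sieve}
Given $m$ and $\zeta>0$, there are $p_0,c_0$ such that the admissible tuples have proportion at least $1-\zeta$ for all large $H$.
\end{lemma}
\begin{proof}
The tuples that violate the requirements in (b) form a constructible subset of the resultant hypersurface, over $\mathbb Z$ with finitely many primes inverted. By Lemma~\ref{lem:fork} and the discussion before it, this subset is not dense. Hence there is an integer polynomial $\Psi$, coprime to $\Res$, such that a violation at $p$ forces $p$ to divide both $\Res\psi$ and $\Psi(\psi)$.

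Ekedahl's sieve~\cite{Ekedahl}, in the form of~\cite[Lemma~21]{PS}, applies to any two coprime integer polynomials. It states that the integer vectors at which their values have a common prime factor greater than $p_0$ have upper density tending to zero as $p_0\to\infty$. Choose $p_0$ so that this density is less than $\zeta/2$. The set $\Res=0$ has measure zero over $\mathbb R$ and over each $\mathbb Z_p$. So (a) fails with upper density less than $\zeta/2$ when $c_0$ is small.
\end{proof}

Let $\psi$ be admissible, and put $L=\log H$. Until the end of this section, a term $O(1)$ may depend on $\phi,d,p_0,c_0$, but not on $H$ or $\psi$. For a tuple $f$ of degree $D$, put
\[
g_{f,v}(x)=\log\|f(x)\|_v-D\log\|x\|_v.
\]
We have $g_{\phi,v}=O(1)$, and $g_{\phi,v}=0$ above the primes $p>p_0$.

By (a), the tuple $\psi/H$ lies in a fixed compact set of tuples without common zeros. Also, $\Res\psi$ times a power of each variable lies in the ideal of $\mathbb Z[x_0,\dots,x_N]$ generated by $\psi$. Therefore
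\begin{equation}\label{eq:local}
g_{\psi,v}=L+O(1)\quad(v\mid\infty),\qquad
\log|\Res\psi|_v\le g_{\psi,v}\le0\quad(v\nmid\infty).
\end{equation}
Above $p\le p_0$ this gives $g_{\psi,v}=O(1)$. Above $p>p_0$ we have $g_{\psi,v}(x)=0$ unless $p\mid\Res\psi$ and $x$ reduces to $a_p$. Put
\[
\lambda(x)=-\sum_{p>p_0}\sum_{v\mid p}w_vg_{\psi,v}(x).
\]
Then $0\le\lambda(x)\le\log|\Res\psi|\le\rho L+O(1)$, and
\begin{equation}\label{eq:global}
h(\phi x)=qh(x)+O(1),\qquad h(\psi x)=dh(x)+L-\lambda(x)+O(1).
\end{equation}
For large $H$, it follows that $B=\rho L$ is a height constant. We use this value.

\subsection{Growth of subvarieties}

\begin{proposition}\label{prop:G}
There is $\ell$, depending only on $\phi$ and $d$, with the following property. For any $m,p_0,c_0$ and all sufficiently large $H$, every admissible $\psi$ satisfies $(\mathrm G_\ell)$.
\end{proposition}
\begin{proof}
Let $\dim W=k<N$, and work over a finite extension of $K$ over which $W$ is defined. For $n\in I$, put $f=\psi\phi^n$ and $D=dq^n$. Give $\mathcal O(1)$ the metrics defined by the maximum norms, and put
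\[
\overline{\mathcal M}=f^*\overline{\mathcal O}(1),\qquad\overline{\mathcal M}_0=\overline{\mathcal O}(D).
\]
These are semipositive metrics on the same bundle, and they differ at $v$ by the function $g_{f,v}$. On the analytification of $W$ at $v$, the construction of Chambert-Loir~\cite{CL} gives a probability measure
\[
\mu_v=\frac1{(k+1)D^k\deg W}\sum_{j=0}^kc_1(\overline{\mathcal M})^jc_1(\overline{\mathcal M}_0)^{k-j}.
\]
Factor the difference $\overline{\mathcal M}^{k+1}-\overline{\mathcal M}_0^{k+1}$ and apply \eqref{eq:zhang} to both bundles. This yields
\begin{equation}\label{eq:ess}
e(fW)\ge\frac{(\overline{\mathcal M}^{k+1}-\overline{\mathcal M}_0^{k+1})\cdot W}{(k+1)D^k\deg W}
=\sum_vw_v\int g_{f,v}\,d\mu_v.
\end{equation}
We have $g_{f,v}=g_{\psi,v}\circ\phi^n+d\,g_{\phi^n,v}$. So the archimedean places and the places above $p\le p_0$ together contribute $L+O(1)$. Of the other places, only those dividing $\Res\psi$ contribute.

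Let $v\mid p$ be such a place, and let $\overline W$ be the reduction of $W$, a cycle of degree $\deg W$. The reduction of $f$ has the reduced finite base scheme $\Xi_n=\phi^{-n}(a_p)$. Let $\mathcal T$ be the set of analytic points that reduce into $\Xi_n$. The function $g_{f,v}$ vanishes outside $\mathcal T$. We claim that
\begin{equation}\label{eq:tube}
\mu_v(\mathcal T)=\frac{\sum_{\xi\in\Xi_n}\mult_\xi\overline W}{(k+1)D^k\deg W}.
\end{equation}

This is clear for $k=0$. For $k\ge1$, take the closure of $W$ in projective space over the valuation ring, blow up the ideal generated by $f$, and normalize. Both metrics come from this model. The $j$th measure in the definition of $\mu_v$ gives the point attached to a component of the special fibre a mass equal to its multiplicity times its degree against $\mathcal M^j\mathcal M_0^{k-j}$.

The points outside $\mathcal T$ correspond to the components that are not contracted into $\Xi_n$. These components push forward to $\overline W$. On the blow-up of the reduced set $\Xi_n$ in the special fibre of $\PP^N$, the reduction of $f$ is a morphism given by $D\mathcal H-\mathcal E_n$. Let $\widetilde W$ be the strict transform of $\overline W$. By the projection formula, the $j$th measure has mass
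\[
(D\mathcal H-\mathcal E_n)^j(D\mathcal H)^{k-j}\cdot\widetilde W=
\begin{cases}
D^k\deg W,&j<k,\\
D^k\deg W-\sum_{\xi\in\Xi_n}\mult_\xi\overline W,&j=k
\end{cases}
\]
outside $\mathcal T$. Its total mass is $D^k\deg W$, so \eqref{eq:tube} follows.

By \eqref{eq:local} and \eqref{eq:tube},
\[
\int g_{f,v}\,d\mu_v\ge\frac{q^{-kn}\sum_{\xi\in\Xi_n}\mult_\xi\overline W}{\deg W}\,\log|\Res\psi|_v.
\]
Average \eqref{eq:ess} over $n\in I$, and apply Lemma~\ref{lem:mult} at each of these places. We obtain
\[
\frac1{\#I}\sum_{n\in I}e(\psi\phi^nW)\ge L-\frac{\log|\Res\psi|}{2\rho}-O(1)\ge\frac L2-O(1),
\]
uniformly in $W$. Fix $i$ with $2^i\ge8\rho$. By \eqref{eq:global}, some $n\in I$ satisfies
\[
e(\phi^i\psi\phi^nW)\ge4\rho L-O(1)\ge2B.
\]
Images of high subvarieties are high, so we may take $\ell=i+1+\max I$.
\end{proof}

\subsection{Spreading of the spectrum}

\begin{proposition}\label{prop:S}
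For every $\varepsilon>0$ there is $m$ with the following property. For any $p_0,c_0$ and all sufficiently large $H$, every admissible $\psi$ satisfies $(\mathrm S_\varepsilon)$.
\end{proposition}
\begin{proof}
Put $C_1=8\rho b^2+1$, and choose $R\ge2$ with $R^{\varepsilon/2}\ge2C_1$. We call the words in $\mathcal W_R$ \emph{segments}. They have length at most $\lceil\log_2R\rceil$, and there are at most $bR$ of them. Choose $k$ so large that
\[
m=k\lceil\log_2R\rceil\quad\text{and}\quad J=2\rho(m+1)^2R
\quad\text{satisfy}\quad 1+bRJ\le2^k.
\]

Call a point $x$ \emph{heavy} if $\lambda(x)>L/R$, and \emph{clean} if no point $wx$ with $D_w<R$ is heavy. Fix $x$ and a place above a prime $p>p_0$ dividing $\Res\psi$. Consider the words $u$ with $|u|\le m$ for which $ux$ reduces to $a_p$. Of any two, one is a prefix of the other. Otherwise the reductions of the two trajectories, after their longest common prefix, would form an $m$-fork. So there are at most $m+1$ such words. Summing \eqref{eq:local} over the places gives
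\[
\sum_{|u|\le m}\lambda(ux)\le(m+1)\log|\Res\psi|\le2\rho(m+1)L.
\]
Thus $ux$ is heavy for at most $2\rho(m+1)R$ words of length at most $m$. Each has at most $m+1$ prefixes. Hence there are at most $J$ concatenations $u$ of fewer than $k$ segments for which $ux$ is not clean.

We next separate the segments at a clean point. For $w=\theta_n\cdots\theta_1$, put
\[
\beta(w)=\sum_{j:\,\theta_j=\psi}\frac1{d_{\theta_1}\cdots d_{\theta_j}},\qquad
A_w=\left[\beta(w),\ \beta(w)+\frac1{(d-1)D_w}\right].
\]
Since $d\le q(d-1)$, the intervals $A_{\phi w}$ and $A_{\psi w}$ lie in $A_w$ and have disjoint interiors. So the values of $\beta$ at distinct segments differ by at least $1/(b^2R)$. If $x$ is clean and $w$ is a segment, telescoping \eqref{eq:global} gives
\[
\left|\frac{h(wx)}{D_w}-h(x)-L\beta(w)\right|\le\frac LR+O(1)\le\frac{2L}R.
\]
Since $B=\rho L$, the condition $y\in I_w(x)$ confines $\beta(w)$ to an interval of length at most $8\rho/R$. At a clean point, therefore, at most $C_1$ segments satisfy this condition.

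Now let $x$ and $y$ be arbitrary. Let $n_i$ count the concatenations $u$ of $i$ segments with $y\in I_u(x)$. By \eqref{eq:nest} and the last two paragraphs, $n_{i+1}\le C_1n_i+bRJ$ for $i<k$. Hence
\[
n_k\le C_1^k(1+bRJ)\le(2C_1)^k\le R^{\varepsilon k/2}.
\]
This bound is uniform in $x$ and $y$. By \eqref{eq:nest} again, $n_{jk}\le R^{\varepsilon jk/2}$ for all $j$.

A word of degree at most $T$ is a concatenation of $jk$ segments, with $R^{jk}\le T$, followed by at most $m$ letters. So $O(T^{\varepsilon/2})$ such words satisfy $y\in I_u(x)$. Finally, $|h(ux)-y|\le2B$ means that $y/D_u\in I_u(x)$, and $D_u$ takes $O((\log2T)^2)$ values. This proves $(\mathrm S_\varepsilon)$.
\end{proof}

\section{Orbit counting}\label{sec:counting}

\subsection{Pairs on projective space}

Fix a pair and a point $P$. Constants may now depend on $P$. Order the words first by length and then lexicographically, reading from the first letter applied. Call $u$ \emph{normal} if it is the least word that sends $P$ to $uP$. Normal words correspond bijectively to the points of $\mathcal O(P)$, and every prefix of a normal word is normal.

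Let $\partial$ be the set of words that are not normal but whose proper prefixes are all normal. Every word that is not normal has exactly one prefix in $\partial$. In particular, $\wt(\partial)\le1$.

The next lemma holds for any pair. Its proof adapts the decomposition by prefixes used to count maps in~\cite{BHZ,HindesPC}.

\begin{lemma}\label{lem:limit}
We have $N_P(X)\ll X^s$ for $X\ge1$. If the degrees are multiplicatively independent, then $N_P(X)/X^s$ converges to a limit, possibly zero.
\end{lemma}
\begin{proof}
By Northcott's theorem, $uP$ is low for only finitely many normal words $u$. So there is $n_0$ such that every normal word of length $n_0$ sends $P$ to a high point. By \eqref{eq:high}, every longer word $u$ that is normal or lies in $\partial$ satisfies
\begin{equation}\label{eq:normal}
h(uP)-B\gg D_u.
\end{equation}
With \eqref{eq:words}, this gives the upper bound.

For large $R$, let $\mathcal N_R$ be the set of normal words in $\mathcal W_R$. All but finitely many normal words extend a word of $\mathcal N_R$. By \eqref{eq:tel}, the number of extensions $wu$ of $u\in\mathcal N_R$ with $h(wuP)\le X$ lies between
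\[
\Theta\left(\frac X{h(uP)+B}\right)\quad\text{and}\quad\Theta\left(\frac X{h(uP)-B}\right).
\]
An extension that is not normal has a prefix in $\partial_R=\{u\in\partial:D_u\ge R\}$. By \eqref{eq:words} and \eqref{eq:normal}, there are $O(X^s\wt(\partial_R))$ of these in total. Hence, by \eqref{eq:renewal}, the lower and upper limits of $N_P(X)/X^s$ both lie between
\[
c_\Theta\sum_{u\in\mathcal N_R}(h(uP)+B)^{-s}-O(\wt(\partial_R))
\quad\text{and}\quad
c_\Theta\sum_{u\in\mathcal N_R}(h(uP)-B)^{-s}.
\]
The two sums differ by $O(1/R)$, by \eqref{eq:normal}. Also $\wt(\partial_R)\to0$. Let $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Proposition~\ref{prop:merge}, every $P\in\PP^N(\Qb)$ satisfies $N_P(X)\gg X^s$ for large $X$.
\end{proposition}
\begin{proof}
For a point $x$, put
\[
\Omega(x)=\sum_{(t,t')}\max\{D_t,D_{t'}\}^{-s},\qquad
\Sigma(x)=\sum_w\wt(w)\,\Omega(wx).
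\]
The first sum is over the minimal pairs for $(\phi x,\psi x)$, and the second is over all words.

We first show that $\Sigma$ is finite. By Proposition~\ref{prop:merge} and dyadic summation, $\Omega$ is bounded, and the pairs with $\max\{D_t,D_{t'}\}>R$ contribute $O(R^{-\sigma})$ uniformly in $x$. A pair with both degrees at most $R$ can occur only if $x$ lies in the set $\{t\phi=t'\psi\}$. There are $O(R^2)$ such sets. Each has complexity $O(R)$, and each is proper by Lemma~\ref{lem:top}. Lemma~\ref{lem:escape} gives
\[
\sum_{|w|=n}\wt(w)\,\Omega(wx)\ll R^{-\sigma}+R^3e^{-cn}.
\]
With $R=e^{cn/4}$, this is summable in $n$.

For the lower bound we may replace $P$ by any point of its orbit. By $(\mathrm G_\ell)$, we may assume that $P$ is high. The average $\sum_{|w|=n}\wt(w)\Sigma(wP)$ is a tail of the series $\Sigma(P)$, so it tends to zero. After a further replacement, we may thus assume that
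\[
P\text{ is high},\qquad\Sigma(P)\le1/6.
\]

Define normal words and $\partial$ using this $P$. Let $u\in\partial$, and let $u'$ be the normal word with $u'P=uP$. Heights increase strictly along trajectories of a high point, so neither word is a prefix of the other. Write
\[
\{u,u'\}=\{t\phi w,\ t'\psi w\}.
\]
The pair $(t,t')$ is minimal for $(\phi wP,\psi wP)$. Indeed, suppose that prefixes $\pi$ of $u$ and $\pi'$ of $u'$, both longer than $w$, satisfy $\pi P=\pi'P$. Since $\pi'$ is normal and $\pi\ne\pi'$, the word $\pi$ is not normal. Hence $\pi=u$. Then $\pi'$ and $u'$ are normal words for the same point, so $\pi'=u'$.

From \eqref{eq:tel} and $h(P)\ge2B$ we get $D_{u'}\le3D_u$. It follows that
\[
\wt(u)\le3\wt(w)\max\{D_t,D_{t'}\}^{-s}.
\]
The triple $(w,t,t')$ determines $u$, which is the one of the two words that is not normal. Therefore
\[
\wt(\partial)\le3\Sigma(P)\le1/2.
\]
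So the normal words in $\mathcal W_T$ have weight at least $1/2$, and there are at least $T^s/2$ of them. They give distinct points of height at most $bT(h(P)+B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\mathcal U$ be the first projection of the open set in Proposition~\ref{prop:D}, and fix $\phi\in\mathcal U(\Qb)$. Condition $(\mathrm D)$ holds for all $\psi$ outside a proper closed set, and hence for almost every $\psi$.

Take $\ell$ from Proposition~\ref{prop:G}, then $\sigma$ from Proposition~\ref{prop:merge}, and then $m$ from Proposition~\ref{prop:S} with $\varepsilon=\sigma/2$. Given $\zeta>0$, take $p_0,c_0$ from Lemma~\ref{lem:sieve}. For large $H$, a proportion at least $1-\zeta$ of the tuples satisfy both $(\mathrm G_\ell)$ and $(\mathrm S_{\sigma/2})$, with the same height constant $B=\rho\log H$.

Since $\zeta$ is arbitrary, almost every $\psi$ satisfies all three conditions. Lemma~\ref{lem:limit} and Proposition~\ref{prop:lower} now give both parts of the theorem.
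\end{proof}

\subsection{Arbitrary polarized semigroups}

We return to the setting of Theorem~\ref{thm:2}. Subvarieties may now stay low under all words, so there is no analogue of $(\mathrm G_\ell)$. We replace it by a height ping-pong on the low subvarieties. Note that every generator maps $E$ into itself.

\begin{lemma}\label{lem:small}
There are a closed set $F\supseteq E$ and integers $\ell_0,m_0$ with the following properties. The heights $\widehat h_\theta$ agree on $F$, and $u(F)\subseteq E$ whenever $|u|\ge m_0$. For every point $x\notin F$, some word $w$ of length $\ell_0$ makes $wx$ high.
\end{lemma}
\begin{proof}
Let $F_\ell$ be the set of points whose images under all words of length $\ell$ are low. These sets decrease, so their Zariski closures equal a fixed set $F$ for $\ell\ge\ell_0$. This gives the last assertion. High points have infinite orbits, so $E\subseteq F$. Since $\theta(F_{\ell+1})\subseteq F_\ell$, every generator maps $F$ into itself.

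On $F_\ell$ we have $\widehat h_\theta\le3B\,2^{-\ell}$. So $\widehat h_\theta+\widehat h_{\theta'}$ has essential minimum zero on each component $Y$ of $F$. If $Y$ is a point, both heights vanish there.

If $k=\dim Y\ge1$, we follow the argument of Yuan--Zhang. Let $\overline{\mathcal L}_1,\overline{\mathcal L}_2$ be the two canonical adelic bundles, pulled back to the normalization of $Y$. They are nef. By \eqref{eq:zhang}, $(\overline{\mathcal L}_1+\overline{\mathcal L}_2)^{k+1}=0$. So all their mixed intersection numbers vanish, and
\[
(\overline{\mathcal L}_1-\overline{\mathcal L}_2)^2\cdot(\overline{\mathcal L}_1+\overline{\mathcal L}_2)^{k-1}=0.
\]
For nef adelic bundles with the same ample underlying bundle, this equality forces the two heights to differ by a constant. This is the equality case of the arithmetic Hodge index theorem~\cite{YZ}; see Theorem~1.3 of the arXiv version and the paragraph after it. The constant is zero because there are common small points.

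The common height $\widehat h$ on $F$ satisfies $\widehat h(\theta x)=d_\theta\widehat h(x)$ for every generator. By Northcott's theorem, its zeros have finite orbits. Suppose that a nonempty word $w$ maps a component $Y$ of $F$ into itself. Periodic points of a polarized endomorphism are Zariski dense~\cite[Theorem~5.1]{Fakhruddin}, and those of $w|_Y$ are zeros of $\widehat h$. Hence $Y\subseteq E$.

Let $m_0$ be the number of components of $F$. Each letter maps each component into a component. Along a word of length $m_0$ some component must recur, and that component lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Part~(i) is contained in Lemma~\ref{lem:small}. For part~(ii), give a word the weight $r^{-|u|}$. Choose $\ell\ge\ell_0$ with $3\cdot2^{-\ell}<b^{-\ell_0}$. We first prove the following statement.
\begin{itemize}
\item[$(*)$] Let $Y\not\subseteq F$ be a subvariety, and let $w'$ be a word of length $\ell$ with $w'Y$ low. There is a word $w$ of length $\ell$ such that no two words of equal degree, with prefixes $w$ and $w'$ respectively, agree on $Y$.
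\end{itemize}
Low points are dense in $w'Y$, so there is $x\in Y\setminus F$ with $w'x$ low. Some word of length $\ell_0$ makes $x$ high. Extend it to a word $w$ of length $\ell$. If $u$ has prefix $w$ and $u'$ has prefix $w'$, then \eqref{eq:tel} and \eqref{eq:high} give
\[
\frac{h(u'x)}{D_{u'}}\le3B\,2^{-\ell}<Bb^{-\ell_0}\le\frac{h(ux)}{D_u}.
\]
This proves $(*)$.

For a subvariety $W$ and a morphism $\gamma\colon W\to V$ with $\gamma(W)\not\subseteq E$, let $U$ be the set of words $u$ of length $n$ with $u|_W=\gamma$. Let $a_k(n)$ be the supremum of the weight of $U$ over all such $W,\gamma$ with $\dim W\ge k$. Put $a_k(n)=0$ for $k>\dim V$. We show by descending induction that $a_k(n)$ decays exponentially. Let $\dim W=k$, and let $n$ be large.

First consider the set $U'$ of words in $U$ that have a given degree and whose prefix of length $\lfloor n/2\rfloor$ leaves $W$ low. Let $\pi$ be a prefix of a word in $U'$, with $|\pi|\le n/2-\ell$, and let $w'$ be the next $\ell$ letters of that word. Then $w'\pi W$ is low. Also $\pi W\not\subseteq F$, because $n-|\pi|\ge m_0$ and $\gamma(W)\not\subseteq E$. By $(*)$, there is a word $w$ of length $\ell$ such that $w\pi$ is not a prefix of any word in $U'$. Thus $U'$ has weight at most $(1-r^{-\ell})^{\lfloor n/(2\ell)\rfloor}$. There are at most $(n+1)^r$ possible degrees.

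For the other words in $U$, fix $0<\eta\le1/4$ with $b^{\eta M}<2^{1/4}$, where $V\subseteq\PP^M$. Put $m=\lfloor\eta n\rfloor$. Their prefixes $\pi$ of length $n-m$ satisfy $e(\pi W)\ge2^{n/4}$. Fix such a $\pi$. The words $\tau$ with $\tau\pi\in U$ all agree on $\pi W$. Let $W'\supseteq\pi W$ be a component of the locus on which they all agree. Lemma~\ref{lem:bezout} gives $e(W')\ll b^{mM}=o(2^{n/4})$, so $\dim W'>k$. The common image of $W'$ contains $\gamma(W)$, and so is not contained in $E$. Hence these words $\tau$ have weight at most $a_{k+1}(m)$. Altogether,
\[
a_k(n)\le a_{k+1}(n)+a_{k+1}(\lfloor\eta n\rfloor)+(n+1)^r(1-r^{-\ell})^{\lfloor n/(2\ell)\rfloor}.
\]
This completes the induction, and the case $k=0$ gives part~(ii).

If the orbit of $P'\in\mathcal O(P)$ avoids $E$, then the words of length $n$ send $P'$ to at least $C^{-1}e^{cn}$ distinct points. These have height at most $b^n(h(P')+B)$. So part~(iii) holds with $\delta=c/\log b$. If $E$ is finite, its points have finite orbits and are low. An infinite orbit contains a high point by Northcott's theorem, and the orbit of that point avoids $E$.
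\end{proof}

\section{Discussion}\label{sec:discussion}

Condition $(\mathrm S_\varepsilon)$ alone gives only $N_P(X)\gg X^{s_0-\varepsilon}$. We remove the loss by counting coincidences of points, which are much rarer than overlaps of height intervals. In particular, we have not shown that the spectra in Theorem~\ref{thm:1} have positive $s_0$-dimensional Hausdorff measure, which is the hypothesis used in~\cite{Peng}.

Theorem~\ref{thm:1} fixes $\phi$ before varying $\psi$. The difference in size between the two maps spreads the spectrum in Proposition~\ref{prop:S}. We have not proved the theorem for a Zariski-open set of pairs, or for two maps drawn from the same box. The same proposition also uses the inequality $\sum_\theta d_\theta^{-1}\le1$. This is automatic for two generators but can fail for more.

Some exceptional set is needed in Theorem~\ref{thm:2}. For the maps $t^2$ and $-t^2$ on $\PP^1$, half of the words of each positive length define the same map, and $E=\PP^1$. When $E\ne V$, we do not know whether every Zariski-dense orbit satisfies a power lower bound. By part~(ii), in any counterexample the proportion of words $u$ of length $n$ with $uP\notin E$ would have to tend to zero, so almost every trajectory would enter $E$.

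Finally, power lower bounds give information modulo primes. Suppose that $N_P(X)\gg X^\delta$, and take $n$ orbit points of height $O(n^{1/\delta})$. Two distinct points of height at most $X$ over a fixed number field are congruent modulo $O(X+1)$ primes. So our points remain distinct modulo all but $O(n^{2+1/\delta})$ primes. Hence, for any $\gamma<\delta/(2\delta+1)$, the orbit has at least $(\mathrm N\mathfrak p)^\gamma$ points modulo $\mathfrak p$ for a set of primes $\mathfrak p$ of natural density one. This applies to the orbits in Theorem~\ref{thm:1} and Theorem~\ref{thm:2}(iii); compare Hindes--Silverman~\cite{HS} and Hindes~\cite{HindesHom}.

\end{document}
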